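\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\MD}{\textsc{Metric Dimension}}
\newcommand{\LS}{\textsc{Lane Scheduling}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\problembox}[3]{\par\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}
#1\\[1mm]\textbf{Input:} #2\\[1mm]\textbf{Question:} #3\end{minipage}}\par\medskip}

\begin{document}

\title{Metric Dimension: the Exact Thresholds\\ for Pathwidth and Feedback Vertex Set Number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A set of vertices is \emph{resolving} if every vertex of the graph is determined by its distances to the set, and \MD{} is the problem of finding a smallest such set.
Li and Pilipczuk proved that it is NP-hard in graphs of pathwidth $24$, and recent work lowered this value to $4$.
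It was open whether the problem is NP-hard for any constant feedback vertex set number.
We determine the exact threshold for both parameters.
\MD{} is NP-complete in planar bipartite graphs that have pathwidth $3$ and a feedback vertex set of size $2$.
It is solvable in polynomial time in graphs of pathwidth at most $2$, and in graphs with a feedback vertex set of size at most $1$.
\end{abstract}

\section{Introduction}
A vertex $s$ of a connected graph $G$ \emph{resolves} two vertices $x,y$ if its distances to $x$ and to $y$ differ.
A set $S\subseteq V(G)$ is \emph{resolving} if each pair of distinct vertices is resolved by some member of $S$; these members are called \emph{landmarks}.
In \MD{} we are given $G$ and an integer, and we must decide whether $G$ has a resolving set of at most that size.

The notion goes back to Slater~\cite{Slater} and to Harary and Melter~\cite{HM}.
Polynomial-time algorithms are known for trees~\cite{KRR}, for trees with a constant number of additional edges~\cite{ELW}, and for outerplanar graphs~\cite{DPSL}.
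Bonnet and Purohit~\cite{BP} proved W[1]-hardness for the parameter pathwidth, and Li and Pilipczuk~\cite{LP} proved NP-hardness for treewidth, and in fact pathwidth, at most $24$.
Two recent preprints improve this bound.
Benoit~\cite{Benoit} proves NP-completeness for treewidth $2$, which is optimal. The graphs of that construction have pathwidth at most $5$, and at most $4$ in a variant.
Chakraborty, Ordyniak, and Siebertz~\cite{COS} also reach pathwidth $4$, with planar graphs of treewidth $3$.

This leaves two gaps.
The least pathwidth at which the problem is hard, which Benoit asks for, could be $2$, $3$, or $4$.
For the feedback vertex set number much less is known.
Galby et al.~\cite{Galby} proved W[1]-hardness and noted that no XP algorithm is known, and Tale~\cite{Tale} asked whether the problem is NP-complete when both this number and the pathwidth are constant.
We close both gaps.

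\begin{theorem}\label{thm:hard}
\MD{} is NP-complete in planar bipartite graphs that become a disjoint union of caterpillars after deleting two vertices.
These graphs have pathwidth at most $3$ and feedback vertex set number at most $2$.
\end{theorem}

\begin{theorem}\label{thm:pw}
In graphs of pathwidth at most $2$, a minimum resolving set can be found in polynomial time.
\end{theorem}

\begin{theorem}\label{thm:fvs}
In graphs of feedback vertex set number at most $1$, a minimum resolving set can be found in polynomial time.
\end{theorem}

Thus, unless $\mathrm{P}=\mathrm{NP}$, neither constant in Theorem~\ref{thm:hard} can be lowered, even if the other parameter is left unbounded.
Both tractable classes contain $K_{2,3}$, so neither is covered by the algorithm for outerplanar graphs.
The exponents of our algorithms are large, and we do not optimize them.
Our hard instances have treewidth $3$; we do not know whether the problem is hard for treewidth $2$ and pathwidth $3$ simultaneously.

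The proof of Theorem~\ref{thm:hard} passes through a scheduling problem, whose hardness we show in Section~\ref{sec:lane}.
In Section~\ref{sec:hard} we attach one gadget per job to two vertices $a$ and $b$.
Two vertices with the same distances to $a$ and $b$ can then be resolved only from within their own gadgets.
The same frame, with twin leaves at $a$ and $b$, is used in~\cite{COS}, and gadgets that compete for a position also drive the reduction of~\cite{Benoit}.
Our new ingredient is a gadget that is essentially a single path, zigzagging between neighbors of $a$ and neighbors of $b$.
Sliding a landmark along it uncovers an interval on one side and covers an interval on the other.

Both algorithms are dynamic programs over separators of size two, in a common framework given in Section~\ref{sec:dp}.
The difficulty lies in the pairs that have one vertex on each side of a separator.
We show that a constant number of vertices suffices to describe which side is responsible for which of these pairs.
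For pathwidth $2$ (Section~\ref{sec:pw}), the vertices that can be confused with the other side lie in a constant number of simple pieces.
For feedback vertex set number $1$ (Section~\ref{sec:fvs}), we first reduce to minimal unresolved pairs.
Reducing to special pairs, and summarizing the landmarks behind a separator by a few of them, are ideas that we take from the outerplanar algorithm of D\'iaz et al.~\cite{DPSL}.

\section{Preliminaries}
Input graphs are simple, undirected, and connected, and have at least three vertices.
We write $d(x,y)$ for the distance in $G$; the distance to a set is the distance to its nearest member.
A set of vertices resolves a pair if one of its members does, and it resolves a set $U$ of vertices if it resolves every pair of distinct vertices of $U$.
We say that $K$ \emph{represents} $A$ on a pair if $K$ resolves the pair or $A$ does not.
A \emph{caterpillar} is a path, called its \emph{spine}, with leaves attached.
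All constants hidden in $O(1)$ are absolute.

Two vertices are \emph{twins} if they have the same open neighborhood.
No third vertex resolves two twins, so every resolving set contains one of them.
Exchanging two twins is an automorphism.

The \emph{extreme vertices} of a set $A$ with respect to $X=\{a,b\}$ are one member of $A$ that minimizes $d(s,a)-d(s,b)$ and one that maximizes it. The empty set has none.

\begin{lemma}\label{lem:extreme}
If every path from $A$ to $\{x,y\}$ meets $X=\{a,b\}$, then the extreme vertices of $A$ represent $A$ on $\{x,y\}$.
\end{lemma}
\begin{proof}
For $s\in A$ and $\delta=d(s,a)-d(s,b)$ we have
\[
d(s,x)-d(s,y)=\min\{\delta+d(a,x),\,d(b,x)\}-\min\{\delta+d(a,y),\,d(b,y)\}.
\]
As a function of $\delta$, each minimum has slope $1$ up to some point and slope $0$ afterwards.
So the difference is monotone in $\delta$, and if it vanishes at both extremes, it vanishes on all of $A$.
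\end{proof}

Fix a nonempty set $Z\subseteq V(G)$ and put $H=G-Z$.
Let $d_H$ be the distance in $H$, with value $\infty$ unless both arguments lie in one component of $H$. Then
\begin{equation}\label{eq:dist}
d(s,x)=\min\Bigl\{d_H(s,x),\ \min_{z\in Z}\bigl(d(s,z)+d(z,x)\bigr)\Bigr\}.
\end{equation}
We say that $s$ \emph{sees} $x$ if the first term is strictly smaller than the second, that is, if no shortest path from $s$ to $x$ meets $Z$.
A set sees $x$ if one of its members does.
The next lemma is immediate from the definition and from~\eqref{eq:dist}.

\begin{lemma}\label{lem:see}
\textup{(a)} If $s$ sees $x$, then it sees every vertex of a shortest path from $s$ to $x$.

\noindent\textup{(b)} Suppose that $d(z,x)=d(z,y)$ for all $z\in Z$. Then $s$ resolves $\{x,y\}$ if and only if $s$ sees at least one of $x,y$ and $d_H(s,x)\ne d_H(s,y)$.
\end{lemma}

\section{Reduction from Satisfiability to Lane Scheduling}\label{sec:lane}
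A \emph{job} is a tuple $(\sigma,\sigma';\lambda_1,\dots,\lambda_k)$ of integers with $0\le\sigma\le\sigma'$ and $k\ge1$, where the \emph{lanes} $\lambda_1,\dots,\lambda_k$ are positive and pairwise distinct.
A \emph{schedule} of this job is a sequence of integers $\theta_0,\dots,\theta_k$ with $\theta_0=\sigma$ and $\theta_k=\sigma'$.
It \emph{occupies} the \emph{cells} $(\lambda_i,\tau)$, where $1\le i\le k$ and $\tau$ is an integer with $\theta_{i-1}<\tau<\theta_i$.

\problembox{\LS}{A list of jobs, with all numbers in unary.}{Can one choose a schedule for every job so that no cell is occupied by two jobs?}

Replacing each $\theta_i$ by the nearest integer of $[\sigma,\sigma']$ occupies no new cell.
So a yes-instance has a solution with $\sigma\le\theta_i\le\sigma'$ throughout.

\begin{lemma}\label{lem:lane}
\LS{} is NP-hard.
\end{lemma}
\begin{proof}
Satisfiability remains NP-hard if each clause is \emph{positive} (has no negated variable) or \emph{negative} (has only negated variables).
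Indeed, one can replace $\neg x$ everywhere by a new variable $x'$ and add the clauses $x\vee x'$ and $\neg x\vee\neg x'$.
Take such a formula, with variables $x_1,\dots,x_n$ and nonempty clauses $C_1,\dots,C_m$, of which exactly the first $p$ are positive.
Give the literal $x_i$ the lane $2i-1$ and the literal $\neg x_i$ the lane $2i$.
Put $\sigma_1=0$ and $\sigma_{j+1}=\sigma_j+|C_j|+1$.
For each variable $x_i$ create the job $(0,\sigma_{m+1};2i-1,2i)$.
For each clause $C_j$ create a job with endpoints $\sigma_j,\sigma_{j+1}$ whose lanes are those of the literals of $C_j$.

Suppose that an assignment satisfies the formula.
In the job of $x_i$ take $\theta_1=0$ if $x_i$ is true and $\theta_1=\sigma_{m+1}$ otherwise. This job then uses only the lane of the false literal.
In the job of $C_j$ choose $i$ such that $\lambda_i$ is the lane of a true literal, and take $\theta_r=\sigma_j+r$ for $r<i$ and $\theta_r=\sigma_j+r+1$ for $r\ge i$.
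This job occupies only the cell $(\lambda_i,\sigma_j+i)$.
These cells have different second coordinates for different clauses, so we have a solution.

Conversely, take a solution, and make $x_i$ true if its job has $\theta_1<\sigma_{p+1}$.
The schedule of $C_j$ has $|C_j|-1$ inner terms, so some integer $\tau$ with $\sigma_j<\tau<\sigma_{j+1}$ is not a term of it.
Hence it occupies a cell $(\lambda,\tau)$, and no variable job occupies this cell.
If $C_j$ is positive, then $\lambda=2i-1$ for a variable $x_i$ of $C_j$. The job of $x_i$ has $\theta_1\le\tau<\sigma_{p+1}$, so $x_i$ is true.
If $C_j$ is negative, then $\lambda=2i$ for a literal $\neg x_i$ of $C_j$. The job of $x_i$ has $\theta_1\ge\tau>\sigma_{p+1}$, so $x_i$ is false.
\end{proof}

\section{Reduction from Lane Scheduling to Metric Dimension}\label{sec:hard}

\subsection{Construction of the graph}
Fix an instance of \LS{}, and let $M$ be one more than the largest endpoint of a job.
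Create two vertices $a,b$ and join them by a \emph{base path} of length $2M$.
Attach leaves $a',a''$ to $a$ and leaves $b',b''$ to $b$.

An \emph{arc of lane $\lambda\ge0$} is a path from $a$ to $b$ of length $2\ell$, where $\ell=M+2+\lambda$.
Its vertices have consecutive \emph{positions}, from $-\ell$ for $a$ to $\ell$ for $b$.
The neighbors of $a$ and $b$ on the arc are its \emph{$a$-junction} and its \emph{$b$-junction}.

For each job $(\sigma,\sigma';\lambda_1,\dots,\lambda_k)$ we add a \emph{chain} of arcs $\Gamma_0,\dots,\Gamma_{2k}$.
The arcs $\Gamma_{2i}$ have lane $0$, and $\Gamma_{2i-1}$ has lane $\lambda_i$.
For $1\le i\le k$, the arcs $\Gamma_{2i-2}$ and $\Gamma_{2i-1}$ have the same $a$-junction, and the arcs $\Gamma_{2i-1}$ and $\Gamma_{2i}$ have the same $b$-junction.
Arcs share no other inner vertices.
So the chain without $a$ and $b$ is a path, whose $2k+2$ junctions are adjacent alternately to $b$ and to $a$.
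Finally, we attach two leaves to the vertex at position $-\sigma$ of $\Gamma_0$, and two leaves to the vertex at position $-\sigma'$ of $\Gamma_{2k}$.
Such a leaf is said to be \emph{located} at the arc and the position of its neighbor. An inner vertex of an arc is located at its own position.

This is the graph $G$. If $J$ is the total number of junctions, the budget is $J/2+2$.
The construction takes polynomial time.

The \emph{coordinates} of a vertex $x$ are $\alpha(x)=d(a,x)$ and $\beta(x)=d(b,x)$. At position $\tau$ of an arc of length $2\ell$ they are
\begin{equation}\label{eq:coord}
\alpha=\min\{\ell+\tau,\ 2M+\ell-\tau\},\qquad \beta=\min\{\ell-\tau,\ 2M+\ell+\tau\},
\end{equation}
and the same holds on the base path with $\ell=M$.
Indeed, these values are lengths of walks, they agree on shared vertices, and they change by exactly one along each edge.
In particular $G$ is bipartite.
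Put $\delta=(\alpha-\beta)/2$. By~\eqref{eq:coord}, $\delta$ is the integer of $[-M,M]$ nearest to $\tau$, and the coordinates are $(\ell+\tau,\ell-\tau)$ whenever $|\tau|\le M$.

In this section, seeing refers to $Z=\{a,b\}$. Note that $H=G-Z$ is a forest.

\begin{lemma}\label{lem:chain}
\textup{(a)} Every vertex sees at most two junctions. If it sees two, then it is located on an arc at a position in $[-M,M]$, and it sees the two junctions of that arc.

\noindent\textup{(b)} Let $s$ be located at position $-\theta$ of $\Gamma_{2i}$, where $|\theta|\le M$. Among the inner vertices of arcs, $s$ sees exactly those of $\Gamma_{2i}$, those of $\Gamma_{2i+1}$ at positions $\tau\le\theta$, and those of $\Gamma_{2i-1}$ at positions $\tau\ge\theta$ (if these arcs exist).
\end{lemma}
\begin{proof}
Only vertices of chains can see inner vertices of arcs, and a leaf of a chain sees the same ones as its neighbor.
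So let $s$ be an inner vertex of an arc.

(a) Suppose that $s$ sees an $a$-junction $p$.
Then $d_H(s,p)<\alpha(s)+1$, so by parity the path from $s$ to $p$ in $H$ extends to a shortest path to $a$.
It cannot contain the $b$-junction $q$ of an arc through $p$, because $\alpha(q)=2M+1<2\ell-1$.
So $s$ lies on an arc through $p$, and $\alpha(s)=\ell+\tau$ for its position $\tau$. This means $\tau\le M$.
The case of a $b$-junction is symmetric and gives $\tau\ge-M$.
Thus a junction sees no other junction. Any other $s$ lies on just one arc, and (a) follows.

(b) Let $x$ be an inner vertex of $\Gamma_{2i}$ between $a$ and $s$. Then $d_H(s,x)=\alpha(s)-\alpha(x)$.
This is less than $\alpha(s)+\alpha(x)$.
It is also less than $\beta(s)+\beta(x)$, since $\alpha(s)\le\beta(s)+2M$ and $\alpha(x)+\beta(x)>2M$.
So $s$ sees $x$, and by symmetry it sees all inner vertices of $\Gamma_{2i}$.

Now let $x$ be an inner vertex at position $\tau$ of $\Gamma_{2i+1}$, an arc of length $2\ell$.
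The two arcs share their $a$-junction, so $d_H(s,x)=\alpha(s)+\ell+\tau-2$.
If $\tau>M$, then $\ell+\tau\ge\alpha(x)+2$, and $s$ does not see $x$.
If $\tau\le M$, then $d_H(s,x)=\alpha(s)+\alpha(x)-2$.
So $s$ sees $x$ exactly when this is less than $\beta(s)+\beta(x)$, that is, when $\delta(x)\le-\delta(s)=\theta$.
In both cases $s$ sees $x$ if and only if $\tau\le\theta$.
The arc $\Gamma_{2i-1}$ is symmetric.
In particular, $s$ does not see the far junctions of these two arcs, and by Lemma~\ref{lem:see}(a) it sees nothing beyond them.
\end{proof}

\subsection{Soundness of the reduction}
\begin{lemma}\label{lem:sound}
If $G$ has a resolving set $S$ with $|S|\le J/2+2$, then the instance of \LS{} is a yes-instance.
\end{lemma}
\begin{proof}
Call a vertex \emph{unseen} if $S$ does not see it.
By Lemma~\ref{lem:see}(b), unseen vertices have pairwise different coordinates.
Let $S$ contain $2+g$ of the vertices $a',a'',b',b''$. These form two pairs of twins, so $g\ge0$.
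The vertices $a',a''$ and all $a$-junctions have coordinates $(1,2M+1)$, so at most one of them is unseen.
Moreover, each of $a',a''$ is unseen unless it is in $S$.
The same holds at $b$. Hence at most $g$ junctions are unseen.

The four leaves see no junction, and by Lemma~\ref{lem:chain}(a) the other landmarks see at most $2(J/2-g)$ junctions.
So $g=0$, each of the other landmarks sees two junctions, and each junction is seen exactly once.
In each chain, the arcs on which the landmarks are located therefore pair up the junctions.
They must be $\Gamma_0,\Gamma_2,\dots,\Gamma_{2k}$, with one landmark each.
Let $-\theta_i\in[-M,M]$ be the position of the landmark of $\Gamma_{2i}$.
The twin leaves force $\theta_0=\sigma$ and $\theta_k=\sigma'$, so we obtain a schedule.

If this schedule occupies $(\lambda_i,\tau)$, then $|\tau|<M$, and by Lemma~\ref{lem:chain}(b) the vertex at position $\tau$ of $\Gamma_{2i-1}$ is unseen.
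Its coordinates $(M+2+\lambda_i+\tau,\ M+2+\lambda_i-\tau)$ depend only on the cell.
Hence no cell is occupied by two jobs.
\end{proof}

\subsection{Pathwidth bound of the graph}
\begin{lemma}\label{lem:width}
The graph $G$ is planar and bipartite, and $G-\{a,b\}$ is a disjoint union of caterpillars. Its pathwidth is at most $3$, and its feedback vertex set number is at most $2$.
\end{lemma}
\begin{proof}
We have seen that $G$ is bipartite, and the components of $H$ are caterpillars by construction.
Draw their spines one after another on a horizontal line, with $a$ above the line and $b$ below it, and draw the remaining leaves next to their neighbors. This drawing has no crossings.
A union of caterpillars has a path decomposition of width at most $1$, and we add $a$ and $b$ to every bag.
\end{proof}

\subsection{Completeness of the reduction}
\begin{lemma}\label{lem:complete}
If the instance of \LS{} is a yes-instance, then $G$ has a resolving set of size $J/2+2$.
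\end{lemma}
\begin{proof}
Take a solution in which $0\le\theta_i<M$ throughout.
Let $S$ consist of $a'$, $b'$ and, for every chain and every $i$, one vertex located at position $-\theta_i$ of $\Gamma_{2i}$. For $i=0$ and $i=k$ we take one of the two leaves.
Then $|S|=J/2+2$.

Suppose that $S$ does not resolve two distinct vertices $x,y$.
Neither is in $S$, so the landmarks $a',b'$ show that they have the same coordinates.
By Lemma~\ref{lem:chain}(b), and since a leaf of a chain sees its twin, the vertices not seen by $S$ are the following:
the vertices of the base path, the leaves $a''$ and $b''$, and one vertex for each occupied cell.
The first have $\alpha+\beta=2M$, which holds for no other vertex.
The last have $|\delta|<M$, and their coordinates determine the cell.
So all these vertices have different coordinates.

Hence some $s\in S$ sees one of $x,y$. By Lemma~\ref{lem:see}(b), $d_H(s,x)=d_H(s,y)$, and so $s$ sees both.
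Let $s$ be located at the vertex $w$, at position $-\theta$ of $\Gamma_{2i}$.
If one of $x,y$ is a leaf, then it is the twin of $s$, and the other is a neighbor of $w$ on the arc.
This is impossible, because their values of $\alpha+\beta$ differ by $2$.

So $x$ and $y$ lie on the spine, on opposite sides of $w$. Say that $x$ is on the side of the $a$-junction of $\Gamma_{2i}$.
By Lemma~\ref{lem:chain}(b), either $x\in\Gamma_{2i}$ and $\delta(x)<-\theta$, or $x\in\Gamma_{2i+1}$ and $\delta(x)\le\theta$.
Thus $\delta(x)<M$, and symmetrically $\delta(y)>-M$.
As $\delta(x)=\delta(y)$, both positions lie in $(-M,M)$, where $\alpha+\beta$ is the length of the arc.
The arcs $\Gamma_{2i-1},\Gamma_{2i},\Gamma_{2i+1}$ have different lengths, so both $x$ and $y$ lie on $\Gamma_{2i}$.
But then $\delta(x)<-\theta<\delta(y)$, a contradiction.
\end{proof}

\MD{} belongs to NP, so Lemmas~\ref{lem:lane}, \ref{lem:sound}, \ref{lem:width}, and~\ref{lem:complete} prove Theorem~\ref{thm:hard}.

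\section{Dynamic programming over cuts of order two}\label{sec:dp}
A \emph{cut} is a partition $(L,X,R)$ of $V(G)$ with $|X|=2$ and with no edge between $L$ and $R$. The sets $L$ and $R$ may be empty.
A \emph{test} is a property of subsets of $L$ that can be checked in polynomial time.
A test \emph{suits} a resolving set $S$ if $S\cap L$ passes it, and $A'\cup(S\setminus L)$ is resolving for every $A'$ that passes it.
To \emph{prune} a list of subsets of $L$ by a family of tests, we keep for each test one smallest member that passes it, if there is any, and discard the rest.

\begin{lemma}\label{lem:prune}
Let $S$ be a minimum resolving set such that $S\cap L$ is on the list and some test of the family suits $S$.
Then the pruned list contains a set $A'$ such that $A'\cup(S\setminus L)$ is a minimum resolving set.
\end{lemma}
\begin{proof}
Take the set kept for that test. It is no larger than $S\cap L$.
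\end{proof}

Our task is thus to find families of polynomial size that contain a suitable test.
It does no harm if a family also contains useless tests.
We always include the tests ``$A'$ is empty'' and ``$A'$ is a resolving set'', which suit $S$ when $S\cap L=\emptyset$ and when $S\subseteq L$, respectively.
So, when looking for a test that suits $S$, we may assume that $S$ has vertices both inside and outside $L$.

Write $A=S\cap L$ and $B=S\cap R$.
A \emph{core} of $S$ is a set $K\subseteq S$ that contains $S\cap X$ and the extreme vertices of $A$ and of $B$ with respect to $X$.
For a set $K$ of vertices and $\cP\subseteq L\times R$, a set $A'\subseteq L$ passes the test $T(K,\cP)$ if $K\cap L\subseteq A'$, and $A'\cup K$ resolves $L\cup X$ and all pairs of $\cP$.

\begin{lemma}\label{lem:core}
Let $K$ be a core of a resolving set $S$.
\begin{enumerate}
\item[\textup{(a)}] If $K$ represents $A$ on a pair of distinct vertices, then $B\cup K$ resolves it. The same holds with $A$ and $B$ exchanged.
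\item[\textup{(b)}] $A\cup K$ resolves $L\cup X$, and $B\cup K$ resolves $R\cup X$. So $A$ passes $T(K,\cP)$ if $A\cup K$ resolves all pairs of $\cP$.
\item[\textup{(c)}] If $A'$ passes $T(K,\cP)$, then $A'\cup(S\setminus L)$ contains $B\cup K$, and every pair that it fails to resolve lies in $(L\times R)\setminus\cP$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) holds because $S=A\cup B\cup K$ is resolving.
Part (b) follows from (a) and Lemma~\ref{lem:extreme}.
For (c), the set $A'\cup(S\setminus L)$ contains $A'\cup K$ and $B\cup K$, so it resolves $L\cup X$, $R\cup X$, and the pairs of $\cP$.
\end{proof}

\section{Graphs of pathwidth two}\label{sec:pw}

\subsection{Construction of the decomposition}
A path decomposition of width at most $2$ can be found in polynomial time~\cite{Bodlaender}.
By enlarging, inserting, and deleting bags, we may assume that each bag has three vertices and that consecutive bags share two.
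This gives an ordering $w_1,\dots,w_n$ of $V(G)$ and two-element sets $Z_2=\{w_1,w_2\},Z_3,\dots,Z_n$ with the following property:
for $i\ge3$ we have $Z_i\subseteq Z_{i-1}\cup\{w_i\}$, and all earlier neighbors of $w_i$ lie in $Z_{i-1}$.

We form two sequences of vertices, called \emph{tracks}, which start with $w_1$ and $w_2$.
If $i\ge3$ and $w_i\in Z_i$, then $w_i$ replaces a vertex of $Z_{i-1}$, and we append it to the track of that vertex.
Otherwise $w_i$ is a \emph{side vertex}, and all its neighbors lie in $Z_i$.
An edge between track vertices either joins consecutive vertices of one track or joins the two vertices of some $Z_i$.

Call $Z_i$ \emph{narrow} if its two vertices are at distance at most $2$.
Let $X_1,\dots,X_t$ be the distinct narrow sets, in order of appearance. As $G$ is connected, $t\ge1$.
If $X_j$ first appears as $Z_i$, put $L_j=\{w_1,\dots,w_i\}\setminus X_j$ and $R_j=\{w_{i+1},\dots,w_n\}$.
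Then $(L_j,X_j,R_j)$ is a cut, and $L_1\subseteq\dots\subseteq L_t$.
With $L_0=X_0=X_{t+1}=\emptyset$ and $L_{t+1}=V(G)$, define for $0\le j\le t$
\[
V_j=L_{j+1}\setminus L_j,\qquad C_j=V_j\setminus X_j .
\]
The sets $V_j$ partition $V(G)$.
No vertex of $C_j$ belongs to a narrow set, and all neighbors of $C_j$ outside $C_j$ lie in $X_j\cup X_{j+1}$.

A vertex is \emph{left of $X_k$} if it lies in $L_k\cup X_k$, and \emph{right of $X_k$} if it lies in $R_k\cup X_k$.
A path from a vertex left of $X_k$ to a vertex right of $X_k$ meets $X_k$.
The vertices of $V_i$ are right of $X_k$ for $k\le i$, and left of $X_k$ for $k>i$.
The indices $k$ for which $X_k$ contains a given vertex form an interval.

Let $F$ contain all but one vertex from each class of twins.
Some minimum resolving set contains $F$.

\begin{lemma}\label{lem:few}
There is an absolute constant $c$ such that $|(S\setminus F)\cap V_j|\le c$ for every minimum resolving set $S\supseteq F$ and every $j$.
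\end{lemma}
\begin{proof}
Put $C=C_j$ and $W=X_j\cup X_{j+1}$.
Since $C$ meets no narrow set, a track vertex in $C$ is adjacent only to leaves and to its predecessor and successor on the track.
So each component of $G[C]$ is either a side vertex with all its neighbors in $W$, or a caterpillar whose spine consists of consecutive track vertices.
Only the ends of such a spine can have neighbors outside the caterpillar.
The vertices of one track that lie in $C$ form a segment of that track.
Each caterpillar has a neighbor in $W$, so it contains an end of one of these two segments. Hence there are at most four caterpillars.

We define a set $Q$ of size $O(1)$.
It contains $W$ and the at most $15$ vertices of $C\setminus F$ whose neighbors all lie in $W$.
From a spine of length $\ell\le4$ we take all vertices.
From a spine of length $\ell\ge5$ we take its ends and two more vertices that cut it into three \emph{pieces}, each of length less than $\ell/2$.
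With each chosen spine vertex we also take the leaf outside $F$ adjacent to it, if there is one.
We claim that $S'=(S\setminus C)\cup F\cup Q$ is resolving.
By the minimality of $S$, this gives $|(S\setminus F)\cap C|\le|Q|$, and the lemma follows.

Suppose that $S'$ does not resolve distinct vertices $x,y$. Then $x,y\notin F\cup Q$.
They have the same distances to the vertices of $W$. So if both lie outside $C$, then no vertex of $C$ resolves them, and neither does $S$.
Hence we may assume $x\in C$.
Then $x$ is an inner vertex of a piece $P$, or a leaf attached to one.
Let $P$ have ends $u,u'\in Q$ and length $p$, and let its spine have length $\ell$.
A walk from $u$ to $u'$ that avoids the interior of $P$ has length at least $\ell-p+2>p+2$.
So $P$ is a shortest path, and
\[
\bigl(d(u,y),d(u',y)\bigr)=\bigl(d(u,x),d(u',x)\bigr)=(i+\varepsilon,\ p-i+\varepsilon)
\]
for some $0<i<p$ and $\varepsilon\in\{0,1\}$.
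If $y$ is also an inner vertex of $P$ or a leaf attached to one, then $x$ and $y$ are twins. This contradicts $x,y\notin F$.
Otherwise, consider shortest paths from $y$ to $u$ and to $u'$.
Their total length is at most $p+2$, so one of them enters the interior of $P$, and hence traverses $P$.
This gives $|d(u,y)-d(u',y)|=p$, which contradicts $0<i<p$.
\end{proof}

\subsection{Construction of the tests}
\begin{lemma}\label{lem:pwtests}
For each $1\le j\le t$ one can construct in polynomial time a family of tests for $(L_j,X_j,R_j)$ such that every minimum resolving set $S\supseteq F$ is suited by one of them.
\end{lemma}
\begin{proof}
Write $(L,X,R)=(L_j,X_j,R_j)$ and fix $r\in S\setminus L$.
Let $i_0<j$ be the least index such that $V_{i_0}$ meets $S$, and fix $s_0\in S\cap V_{i_0}$.
Call an index $i$ with $i_0\le i<j$ \emph{exposed} if $A\cup\{r\}$ fails to resolve some pair $(x,y)\in V_i\times R$.
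We first show that there are $O(1)$ exposed indices.

\begin{claim}\label{cl:near}
If $i$ is exposed, then $d(X_{i+1},X)\le2$.
\end{claim}
Let $(x,y)$ be a pair witnessing this, and put $g=d(X_{i+1},X)$.
Both $s_0$ and $x$ are left of $X_{i+1}$, and both $r$ and $y$ are right of $X$. As these two sets are narrow,
\begin{align*}
d(s_0,X_{i+1})+g+d(X,y)&\le d(s_0,y)=d(s_0,x)\le d(s_0,X_{i+1})+2+d(X_{i+1},x),\\
d(r,X)+g+d(X_{i+1},x)&\le d(r,x)=d(r,y)\le d(r,X)+2+d(X,y).
\end{align*}
Adding these inequalities gives $g\le2$, which proves the claim.

Let $i_1$ be the least exposed index, if there is one.
By Claim~\ref{cl:near}, a path with at most three vertices joins $X_{i_1+1}$ to $X$. It meets every $X_k$ with $i_1<k\le j$.
So $\{i_1+1,\dots,j\}$ is the union of at most three intervals, on each of which the sets $X_k$ have a common vertex.

\begin{claim}\label{cl:fan}
Such an interval $I=\{k_1,\dots,k_2\}$ contains at most $17$ exposed indices.
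\end{claim}
For $k\in I$ write $X_k=\{z,b_k\}$, and put $h=d(z,\cdot)$.
The vertices $b_k$ are distinct, and $h(b_k)\le2$. If $k,k+4\in I$, then
\begin{equation}\label{eq:fan}
d(u,w)=h(u)+h(w)\qquad\text{for all $u$ left of $X_k$ and all $w$ right of $X_{k+4}$.}
\end{equation}
Indeed, a path from $u$ to $w$ that avoids $z$ contains $b_k,\dots,b_{k+4}$.
Its part between the first and the last of these vertices has length at least $4$, so it can be rerouted through $z$ at no cost.

Let $i$ be exposed with $k_1+4\le i\le k_2-9$, and let $(x,y)$ be a pair witnessing this.
The vertex $s_0$ is left of $X_{k_1}$, so~\eqref{eq:fan} gives $h(x)=h(y)$. In particular $x\ne z$.
Consider any $s\in S$.
If $s$ is right of $X_{i+5}$, then $d(s,x)=h(s)+h(x)$ by~\eqref{eq:fan} with $k=i+1$.
Otherwise $s\in L_{i+5}\cap S\subseteq A$, and~\eqref{eq:fan} with $k=i+5$ gives $d(s,x)=d(s,y)=h(s)+h(y)=h(s)+h(x)$.
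Hence the neighbor $x^\circ$ of $z$ on a shortest path from $z$ to $x$ satisfies $d(s,x^\circ)=h(s)+1$ for all $s\in S$.
As $S$ is resolving, at most one vertex has this property.

Now take two such indices $i<i'$, with their vertices $x$ and $x'$.
The two shortest paths from $x^\circ$ to $x$ and to $x'$ avoid $z$, so their union contains $b_{i+1},\dots,b_{i'}$.
This union has at most three vertices with $h\le2$, so $i'-i\le3$.
Thus there are at most $4$ such indices, and $I$ has at most $13$ other indices. This proves the claim.

\medskip
Let $Y$ be the union of $L_{i_0}$ and the sets $V_i$ with $i$ exposed.
By definition, $A\cup\{r\}$ resolves all pairs of $\cP=(L\setminus Y)\times R$.
The set $Y$ is a union of $O(1)$ blocks of the form $U=L_k\setminus L_{k'}$ with $k'<k\le j$.
For each block we choose $O(1)$ vertices of $A$ that, together with $F$, represent $A$ on all pairs $(x,y)\in U\times R$.
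We treat three parts of $A$ separately.
\begin{itemize}
\item For $A\cap L_{k'}$ we take its extreme vertices with respect to $X_{k'}$, using Lemma~\ref{lem:extreme}.
\item We take all of $(A\cap U)\setminus F$. This set is empty if $U=L_{i_0}$, and has size at most $c$ otherwise, by Lemma~\ref{lem:few}.
\item Let $s\in A\setminus L_k$, and write $X_k=\{a',b'\}$ and $X=\{a,b\}$.
The \emph{type} of $s$ is the pair of numbers $d(s,a')-d(s,b')$ and $d(s,a)-d(s,b)$. There are at most $25$ types.
Paths from $s$ to $x$ meet $X_k$, and paths from $s$ to $y$ meet $X$.
So $d(s,x)-d(s,y)$ equals $d(s,a')-d(s,a)$ plus a term that depends only on $x$, $y$, and the type of $s$.
For each type that occurs, we take two vertices with different values of $d(s,a')-d(s,a)$ if possible, and one vertex otherwise.
\end{itemize}
Let $K$ consist of $F$, the vertex $r$, all vertices chosen above, and a core of size $O(1)$.
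Then $K$ is a core, and it represents $A$ on all pairs of $Y\times R$.
By Lemma~\ref{lem:core}, the test $T(K,\cP)$ suits $S$.
This test is determined by $O(1)$ vertices and $O(1)$ indices, and our family contains the tests for all such choices.
\end{proof}

\subsection{The algorithm}
\begin{proof}[Proof of Theorem~\ref{thm:pw}]
Start with the list $\mathcal{A}_0=\{\emptyset\}$.
For $j=0,\dots,t$, form all sets $A\cup(F\cap V_j)\cup Q$ with $A\in\mathcal{A}_j$, $Q\subseteq V_j$, and $|Q|\le c$.
If $j<t$, prune them by the tests of Lemma~\ref{lem:pwtests} for the cut $(L_{j+1},X_{j+1},R_{j+1})$.
Call the resulting list $\mathcal{A}_{j+1}$.
All lists have polynomial size, and every member of $\mathcal{A}_j$ contains $F\cap L_j$.
By induction, using Lemmas~\ref{lem:prune}, \ref{lem:few}, and~\ref{lem:pwtests}, for each $j$ there is a minimum resolving set $S\supseteq F$ with $S\cap L_j\in\mathcal{A}_j$.
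We output a smallest resolving set in $\mathcal{A}_{t+1}$.
\end{proof}

\section{Graphs of feedback vertex set number one}\label{sec:fvs}
Let $z$ be a vertex such that $H=G-z$ is a forest. In this section, seeing refers to $Z=\{z\}$.
The \emph{height} of $x$ is $h(x)=d(z,x)$, so
\[
d(s,x)=\min\{d_H(s,x),\ h(s)+h(x)\}.
\]
For each $x\ne z$ fix a neighbor $p(x)$ of height $h(x)-1$. The formula above gives:
\begin{equation}\label{eq:up}
\text{if $s$ sees $p(x)$, then $s$ sees $x$.}
\end{equation}

The \emph{branches at} a vertex $w$ of $H$ are the components of $H-w$.
Given a resolving set $S$, a branch is \emph{free} if it contains no landmark.
There are at most four free branches at $w$.
Indeed, at most one of them is a whole component of $H$, since two would contain two neighbors of $z$ that $S$ does not see.
Every other free branch contains a neighbor $w'$ of $w$, and $d(s,w')=\min\{d_H(s,w)+1,\,h(s)+h(w')\}$ for all $s\in S$.
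So these neighbors have different heights, and only three heights are possible.

\subsection{Minimal unresolved pairs}
\begin{lemma}\label{lem:minimal}
Suppose that a set $S$ fails to resolve some pair of distinct vertices of equal height.
Then it fails to resolve such a pair $\{x,y\}$ for which one of the following holds:
\begin{enumerate}
\item[\textup{(i)}] $x$ and $y$ have a common neighbor;
\item[\textup{(ii)}] there is a neighbor $u$ of $z$, not seen by $S$, such that $y$ lies on the path from $x$ to $u$ in $H$ and $d_H(u,y)=h(y)-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose an unresolved pair $\{x,y\}$ of equal height, with the height as small as possible, and assume that (i) fails.
Then $p(x)\ne p(y)$, and some $s\in S$ resolves $\{p(x),p(y)\}$.
By Lemma~\ref{lem:see}(b), $s$ sees one of these two vertices and $d_H(s,p(x))\ne d_H(s,p(y))$.
By~\eqref{eq:up}, $s$ sees $x$ or $y$, so $d_H(s,x)=d_H(s,y)<\infty$.
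By symmetry we may thus assume that, in $H$, the vertex $p(x)$ is closer to $s$ than $x$ is, and $p(y)$ is farther from $s$ than $y$ is.

In a tree, the path between two vertices equidistant from $s$ leaves both of them in the direction of $s$.
So the path from $x$ to $y$ in $H$ contains $p(x)$ but not $p(y)$.
Extend it by $p(y),p(p(y)),\dots$ until it reaches a neighbor $u$ of $z$.
Then $d_H(u,y)=h(y)-1$, and it remains to show that $S$ does not see $u$.

Suppose that $s'\in S$ sees $u$.
By~\eqref{eq:up} it sees $y$, so $d_H(s',x)$ and $d_H(s',y)$ have the same finite value $\ell$.
The path between $x$ and $y$ leaves both ends in the direction of $s'$. Hence $d_H(s',p(x))=\ell-1$ and $d_H(s',u)=\ell+h(y)-1$.
Then $h(s')\le(\ell-1)+(h(x)-1)=d_H(s',u)-1$, so $s'$ does not see $u$. This is a contradiction.
\end{proof}

\subsection{Construction of the tests}
Fix a cut $(L,X,R)$ with $X=\{z,v\}$, so that $L$ and $R$ are unions of branches at $v$.
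Fix also a resolving set $S$, with $A=S\cap L$ and $B=S\cap R$.
Put $e(x)=d_H(v,x)$ and $\varphi(x)=e(x)-h(x)$; these values may be infinite.
For $x$ and $y$ in different branches at $v$ we have $d_H(x,y)=e(x)+e(y)$.
The next two lemmas also hold with the sides $L$ and $R$ exchanged.

For a neighbor $u$ of $z$, let $\Sigma(u)$ be the set of vertices $y\ne v$ on the path from $u$ to $v$ in $H$ that satisfy $d_H(u,y)=h(y)-1$.
It is an initial segment of that path, and it is empty if there is no such path.

\begin{lemma}\label{lem:spine}
Let $u\in R$ be a neighbor of $z$.
Some set of at most four vertices of $B$ represents $B$ on all pairs $(x,y)\in L\times\Sigma(u)$ with $h(x)=h(y)$.
\end{lemma}
\begin{proof}
We may assume that $H$ contains a path $P$ from $u$ to $v$.
Vertices of $B$ outside the component of $P$ see neither $x$ nor $y$, and we ignore them.
The \emph{foot} of any other $s\in B$ is the vertex $m$ of $P$ nearest to $s$ in $H$.
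We have $d_H(s,x)-d_H(s,y)=d_H(m,x)-d_H(m,y)$.
For a given pair $(x,y)$, this depends only on the foot and vanishes for at most one foot.

Let $B_w$ be the set of vertices of $B$ that see $w$.
The sets $B_y$ with $y\in\Sigma(u)$ are totally ordered by inclusion, by the argument for~\eqref{eq:up}: the height grows by one at each step along $\Sigma(u)$.
The same is true of the sets $B_x$ with $x\in L$, because $s\in B$ sees $x$ exactly when $\varphi(s)+e(x)<h(x)$.
In each of these two families choose, if possible, a vertex $s_1$ in the smallest nonempty member.
Then choose, if possible, a vertex $s_2$ whose foot differs from that of $s_1$, in the smallest member that contains such a vertex.

Suppose that $s\in B$ resolves $(x,y)$. By Lemma~\ref{lem:see}(b), $s$ belongs to $B_x$ or to $B_y$.
That set contains the vertex $s_1$ of its family.
If $s$ and $s_1$ have the same foot, then $s_1$ resolves the pair.
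Otherwise the set also contains $s_2$, and one of $s_1,s_2$ resolves the pair.
\end{proof}

\begin{lemma}\label{lem:high}
Let $r\in S\setminus L$.
There are a set $Y_L\subseteq L$ and a set $K_L\subseteq A$ of size $O(1)$ such that, for all $(x,y)\in L\times R$ with $h(x)>h(y)$:
\begin{enumerate}
\item[\textup{(a)}] if $x\notin Y_L$, then $A\cup\{r\}$ resolves $(x,y)$;
\item[\textup{(b)}] if $x\in Y_L$, then $K_L$ represents $A$ on $(x,y)$.
\end{enumerate}
Moreover, $Y_L$ belongs to a family of sets that does not depend on $S$ and can be listed in polynomial time.
\end{lemma}
\begin{proof}
If $A=\emptyset$, take $Y_L=L$.
Otherwise let $D^*$ be a branch at $v$ that contains a maximizer of $\varphi$ on $A$, and put
\[
E=\{x\in D^*:\ d_H(s,x)-h(s)\text{ has the same value for all }s\in A\cap D^*\}.
\]
Let $Y_L$ be the union of $E$ and the free branches at $v$ contained in $L$.

(a) Suppose that $A\cup\{r\}$ does not resolve $(x,y)$.
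Each $s\in A\cup\{r\}$ has $d(s,x)=d(s,y)\le h(s)+h(y)<h(s)+h(x)$, so it sees $x$.
For $s=r$ this shows that $e(r)+e(x)=d(r,x)=d(r,y)\le e(r)+e(y)$, where the left-hand side is finite. So $e(x)\le e(y)$.
For $s\in A$ we obtain
\[
d_H(s,x)=\min\{e(s)+e(y),\ h(s)+h(y)\}<\infty.
\]
Let $D$ be the branch at $v$ that contains $x$.
If $s\in A\cap D$, then $d_H(s,x)<e(s)+e(x)\le e(s)+e(y)$. Hence $d_H(s,x)-h(s)=h(y)$ and $\varphi(s)+e(x)>h(y)$.
If $s\in A\setminus D$, then $d_H(s,x)=e(s)+e(x)$, and so $\varphi(s)+e(x)\le h(y)$.
Therefore either $D$ is free, or $D=D^*$ and $x\in E$. In both cases $x\in Y_L$.

(b) If $x$ lies in a free branch, then the extreme vertices of $A$ represent $A$, by Lemma~\ref{lem:extreme}.
Let $x\in E$. By the same lemma, the extreme vertices of $A\setminus D^*$ represent $A\setminus D^*$.
For $s\in A\cap D^*$ we have
\[
d(s,x)-d(s,y)=\min\{d_H(s,x)-h(s),\ h(x)\}-\min\{\varphi(s)+e(y),\ h(y)\}.
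\]
The first term does not depend on $s$, and the second is monotone in $\varphi(s)$.
So a minimizer and a maximizer of $\varphi$ on $A\cap D^*$ represent $A\cap D^*$.
Let $K_L$ consist of these at most six vertices.

It remains to describe $E$. Let $T^*$ be the smallest subtree of $D^*$ that contains $A\cap D^*$.
A vertex of $D^*$ lies in $E$ if and only if its nearest vertex in $T^*$ does.
Any two distinct vertices of $T^*$ lie on a path between two leaves $s,s'\in A$ of $T^*$, and $d_H(s,\cdot)-d_H(s',\cdot)$ is injective on that path.
So $E$ contains at most one vertex $w$ of $T^*$.
Hence $E$ is empty, or it consists of $w$ and the components of $D^*-w$ that contain no landmark.
All but at most one of these components are free branches at $w$, so there are at most five of them.
Thus $Y_L$ is a union of at most four components of $H-v$, at most five components of $H-\{v,w\}$, and possibly $\{w\}$, for some $w$.
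\end{proof}

\begin{lemma}\label{lem:fvstests}
For each cut $(L,\{z,v\},R)$ one can construct in polynomial time a family of tests such that every resolving set $S$ is suited by one of them.
\end{lemma}
\begin{proof}
Let $K_0$ be a core of $S$ of size $O(1)$. It contains a vertex inside $L$ and a vertex outside $L$.
By Lemma~\ref{lem:core}(b), at most one neighbor $u_L\in L$ of $z$ is not seen by $A\cup K_0$, and at most one neighbor $u_R\in R$ of $z$ is not seen by $B\cup K_0$.
If one of these vertices does not exist, we take its set $\Sigma$ to be empty.

Let $N$ be the set of vertices adjacent to $z$ or to $v$.
Let $Y_0$ be the set of vertices $x\in L\cap N$ that have a \emph{partner} $y_x\in R\cap N$ such that $A$ does not resolve $(x,y_x)$.
The vector of distances to $z$ and $v$ takes at most six values on $N$.
If $x,x'\in Y_0$ have the same vector, then $S\setminus L$ does not resolve them.
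If their partners also have the same vector, then $A$ does not resolve them either, so $x=x'$.
Hence $|Y_0|\le36$.
For $x\in Y_0$ and $y\in R$, a vertex of $A$ resolves $(x,y)$ exactly when it resolves $\{y_x,y\}$.
So by Lemma~\ref{lem:extreme}, $K_0$ represents $A$ on all pairs of $Y_0\times R$.

Apply Lemma~\ref{lem:spine} to $u_L$ and to $u_R$, and apply Lemma~\ref{lem:high} to both sides, with $r\in K_0$.
Let $K$ be the union of $K_0$ and all the representing sets obtained. It is a core of size $O(1)$.
By these lemmas, the previous paragraph, and Lemma~\ref{lem:core}(a), pairs $(x,y)\in L\times R$ are resolved as follows.
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Kind of pair & Resolved by $A\cup K$ if & Resolved by $B\cup K$ if\\
\hline
$x,y\in N$ & $x\notin Y_0$ & $x\in Y_0$\\
$h(x)=h(y)$ & $y\in\Sigma(u_R)$ & $x\in\Sigma(u_L)$\\
$h(x)>h(y)$ & $x\notin Y_L$ & $x\in Y_L$\\
$h(x)<h(y)$ & $y\in Y_R$ & $y\notin Y_R$\\
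\hline
\end{tabular}
\end{center}
Let $\cP$ be the set of pairs listed in the middle column.
Our test requires that $A'$ pass $T(K,\cP)$, and that $A'\cup K$ see every neighbor of $z$ in $L$ other than $u_L$.
The set $A$ passes it.

Suppose that $A'$ passes it, and put $S'=A'\cup(S\setminus L)$.
By Lemma~\ref{lem:core}(c), every pair not resolved by $S'$ lies in $L\times R$ and is listed in neither column.
So $S'$ resolves all pairs of different heights.
If $S'$ is not resolving, take the pair given by Lemma~\ref{lem:minimal}.
In case (i), the common neighbor is $z$ or $v$, and the pair is listed in the first row.
In case (ii), the path in $H$ between the two vertices passes through $v$. So one of them lies in $\Sigma(u)$, on the same side as $u$.
Since $S'$ does not see $u$, we have $u=u_L$ or $u=u_R$, and the pair is listed in the second row.
Both cases are contradictions, so the test suits $S$.

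The test is determined by $K$, $Y_0$, $u_L$, $u_R$, $Y_L$, and $Y_R$.
There are polynomially many choices for these, and our family contains the tests for all of them.
\end{proof}

\subsection{The algorithm}
\begin{proof}[Proof of Theorem~\ref{thm:fvs}]
Find $z$ by trying all vertices.
Root each component of $H$, and let $T_w$ be the vertex set of the subtree rooted at $w$.
We build $V(G)$ from singletons by merging two disjoint sets at a time.
To build $T_w$, we merge the sets $T_{w'}$ of the children $w'$ of $w$ one by one, and then add $\{w\}$.
Then we merge the components of $H$ one by one, and at the end we add $\{z\}$.
Every set $L$ created by a merge, other than $V(H)$ and $V(G)$, is a union of branches at some vertex $v\notin L$.
So it is the first side of a cut $(L,\{z,v\},R)$.

Each set gets a list of its subsets. The list of a singleton $\{w\}$ consists of $\emptyset$ and $\{w\}$.
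At a merge we form all unions of a member of one list with a member of the other.
Unless the new set is $V(H)$ or $V(G)$, we prune these unions by the tests of Lemma~\ref{lem:fvstests}.
All lists have polynomial size.

At every moment the current sets partition $V(G)$.
We claim that some minimum resolving set meets each current set in a member of its list.
This holds at the start, and forming unions preserves it.
Pruning preserves it by Lemmas~\ref{lem:prune} and~\ref{lem:fvstests}, since the exchange in Lemma~\ref{lem:prune} changes nothing outside $L$.
So the list of $V(G)$ contains a minimum resolving set, and we output a smallest resolving set on that list.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Benoit} T.~Benoit. Metric Dimension is NP-complete on graphs of treewidth two. arXiv:2610.21133, 2026.
\bibitem{Bodlaender} H.~L. Bodlaender. A linear-time algorithm for finding tree-decompositions of small treewidth. \emph{SIAM J. Comput.}, 25(6):1305--1317, 1996.
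\bibitem{BP} \'E.~Bonnet and N.~Purohit. Metric Dimension parameterized by treewidth. In \emph{IPEC 2019}, LIPIcs 148, 5:1--5:15, 2019.
\bibitem{COS} D.~Chakraborty, S.~Ordyniak, and S.~Siebertz. Metric Dimension parameterized by bag-connected treewidth and bag-connected pathwidth. arXiv:2611.09733, 2026.
\bibitem{DPSL} J.~D\'iaz, O.~Pottonen, M.~Serna, and E.~J. van Leeuwen. Complexity of metric dimension on planar graphs. \emph{J. Comput. Syst. Sci.}, 83(1):132--158, 2017.
\bibitem{ELW} L.~Epstein, A.~Levin, and G.~J. Woeginger. The (weighted) metric dimension of graphs: hard and easy cases. \emph{Algorithmica}, 72(4):1130--1171, 2015.
\bibitem{Galby} E.~Galby, L.~Khazaliya, F.~Mc~Inerney, R.~Sharma, and P.~Tale. Metric Dimension parameterized by feedback vertex set and other structural parameters. \emph{SIAM J. Discrete Math.}, 37(4):2241--2264, 2023.
\bibitem{HM} F.~Harary and R.~A. Melter. On the metric dimension of a graph. \emph{Ars Combin.}, 2:191--195, 1976.
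\bibitem{KRR} S.~Khuller, B.~Raghavachari, and A.~Rosenfeld. Landmarks in graphs. \emph{Discrete Appl. Math.}, 70(3):217--229, 1996.
\bibitem{LP} S.~Li and M.~Pilipczuk. Hardness of Metric Dimension in graphs of constant treewidth. \emph{Algorithmica}, 84(11):3110--3155, 2022. arXiv:2102.09791.
\bibitem{Slater} P.~J. Slater. Leaves of trees. \emph{Congr. Numer.}, 14:549--559, 1975.
\bibitem{Tale} P.~Tale. On the hardness of Strong Metric Dimension. arXiv:2608.06747, 2026.
\end{thebibliography}

\end{document}
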